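# Stability and pinning of chimera states in rings of nonidentical phase oscillators: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of cosine-coupled phase oscillators with position-dependent frequencies is studied analytically in the continuum limit. The characteristic determinant of a rotating state is shown to factor, so that its unstable zeros can be excluded by a positivity argument. For a nonresonant periodic inhomogeneity and an explicit range of phase lags, the states produced by the breakup of a splay state are proved to be unique and spectrally stable at arbitrarily large amplitude. The stability boundary of the 2-cluster chimera state is found in closed form. Throughout its stable range, a weak analytic inhomogeneity is proved to pin this state stably at the nondegenerate minima of an explicit potential. Odd harmonics act only at second order and can place the clusters where the frequency gradient is largest.

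## I. Introduction

Rings of nonlocally coupled oscillators support chimera states, in which coherent and incoherent domains coexist [1,2]. We consider the model

$$\theta_t=\omega(x)-\int_{-\pi}^{\pi}G(x-y)\sin[\theta(x,t)-\theta(y,t)+\alpha]\,dy, \tag{1}$$

with $G(x)=\cos x$ and $\beta\equiv\pi/2-\alpha\in(0,\pi/2)$. For constant $\omega$ it has splay states and 2-cluster chimera states, and the point spectrum of the latter was computed numerically in [3]. Xie, Kao and Knobloch [4] introduced the profiles $\omega_0e^{-\kappa|x|}$ and $\omega_0\cos lx$. Their simulations and numerical continuation at $\beta=0.05$ show that inhomogeneity turns splay states into "chimera splay states" and pins the chimera states.

Later work has clarified the pinning. For the kernel of [2], Mircheski and Nakao found that the coherent domain moves toward low frequencies [5]. They then derived a first-order equation for its position [6], assuming that the unperturbed state is stable and computing the adjoint modes numerically. Bolotov et al. [7] showed numerically that a nonuniform oscillator density can stabilize 2-cluster states. The essential spectrum of chimera states is understood [8,9], but in these studies the point spectrum is not controlled analytically.

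The splay problem is related to partial locking under global coupling. There, stability theorems are available without phase lag [10,11]. With a lag, the characteristic equation is known [12], and the transitions for a uniform frequency distribution have been calculated [13].

In this paper we prove three results for Eq. (1).

1. For $l=3$ or $l\ge5$ and $\beta\le0.05$, the chimera splay states exist and are spectrally stable at all amplitudes above an explicit threshold. In [4] their stability was observed for $l=3,4,5$ and $\omega_0\le1$.
2. The homogeneous 2-cluster state is spectrally stable exactly when $\beta\le\beta_c$, where $\beta_c$ solves an explicit equation.
3. For every $\beta<\beta_c$, an explicit potential determines the position and spectral stability of the weakly pinned states. This includes profiles for which first-order theory gives no force.

Section II sets up the stability problem. Section III derives the results and compares them with [4], and Section IV summarizes them. Two technical steps are given in the Appendices.

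## II. Effective equation

The Ott–Antonsen reduction [14,15] of Eq. (1) is

$$z_t=i\omega z-\tfrac i2(W+z^2\bar W),\qquad W=e^{i\beta}G*z .$$

As in [4], a rotating solution $z(x)e^{-i\Omega t}$ is given by

$$z=hW,\qquad h=\frac1{\Delta+\mu},\qquad \mathcal F\equiv W-e^{i\beta}G*(hW)=0. \tag{2}$$

Here $\Delta=\Omega+\omega$ and $\mu^2=\Delta^2-|W|^2$. In the incoherent region $\mu$ is real and has the sign of $\Delta$. In the coherent region $\mu=i\nu$ with $\nu>0$; elsewhere we set $\nu=0$.

A perturbation $v$, with $V=e^{i\beta}G*v$, obeys $v_t=i\mu v-\frac i2(V+z^2\bar V)$. The right side is a multiplication operator with spectrum in $\operatorname{Re}\lambda\le0$, plus an operator of real rank four. The spectrum in $\operatorname{Re}\lambda>0$ is therefore the zero set of $\det M(\lambda)$, where

$$M(\lambda)V=V+\frac i2e^{i\beta}\,G*\frac{V+z^2\bar V}{\lambda-i\mu}. \tag{3}$$

For real $\lambda$ this is a real-linear map of the complex span of $\cos x$ and $\sin x$. Its $4\times4$ matrix is continued analytically in $\lambda$ and tends to the identity at infinity. A state is *spectrally stable* if $\det M$ has no zero with $\operatorname{Re}\lambda>0$.

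### A. Behavior on the imaginary axis

Let $y$ be real, and suppose that $q(x)=\mu^2$ is analytic with $q'\ne0$ wherever $q=y^2$. Near those points we move the $x$ contour to the side on which $\operatorname{Im}q>0$, and hence $\operatorname{Im}\mu>0$. This shows that $M$ is analytic in $\lambda$ and in the parameters near $\lambda=\pm iy$. The case $y=0$ is included, and shows that $\mathcal F$ is analytic too.

At a nondegenerate maximum $\mu(x_j)=\mu_j>0$ we instead substitute $\mu=\mu_j-s^2$. For analytic $F$, the integral over a neighborhood of $x_j$ is

$$\int\frac{F\,dx}{\lambda-i\mu}=F(x_j)\rho_j+\text{remainder},\qquad \rho_j=\frac{C_j}{\sqrt{i(\lambda-i\mu_j)}}, \tag{4}$$

with $C_j>0$. The remainder is jointly continuous in $\lambda$ and the parameters. For $\operatorname{Re}\lambda>0$ we have $-\pi/2<\arg\rho_j<0$.

### B. Factorization

The $2\times2$ blocks of $M$ that we need share one form. After removal of a factor $e^{ix}$ if necessary, $W$ is real and $V=(V_1+iV_2)\phi(x)$. Here $\phi$ is real and $V_1+iV_2=e^{i\beta}\int\phi v\,dx$. Put

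$$dm=e^{i\beta}h\phi^2dx,\qquad m=\int dm,\qquad F^\sharp(\lambda)=\overline{F(\bar\lambda)} .$$

Since $1+z^2=2h\Delta$ and $1-z^2=2h\mu$, the block maps $V_1+iV_2$ to $SV_1+iTV_2$, where

$$S=1+i\int\frac{\Delta\,dm}{\lambda-i\mu},\qquad T=1+i\int\frac{\mu\,dm}{\lambda-i\mu}.$$

Its determinant is $\mathcal E=(ST^\sharp+S^\sharp T)/2$.

Let primes mark a second integration point. Splitting $[(\lambda-i\mu)(\lambda+i\bar\mu')]^{-1}$ into partial fractions gives $2\mathcal E=2+J+J^\sharp$, where $J=\int i\mu w\,dx/(\lambda-i\mu)$ and

$$w\,dx=\Big[1+\frac{\Delta(1-\bar m)}{\mu}+\int\frac{\Delta-\Delta'}{\mu+\bar\mu'}\,d\bar m'\Big]dm. \tag{5}$$

In our applications the last integrand is bounded, and a symmetry forces $\mathcal E(0)=0$. Subtracting the value at $\lambda=0$ yields

$$\mathcal E=\tfrac12\lambda D,\qquad D(\lambda)=\int\Big[\frac{w}{\lambda-i\mu}+\frac{\bar w}{\lambda+i\bar\mu}\Big]dx. \tag{6}$$

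On the imaginary axis,

$$\operatorname{Re}D(iy)=-\operatorname{Im}\int\frac{2\mu w\,dx}{\mu^2-y^2+i0}. \tag{7}$$

The function $D$ vanishes at infinity and has at worst the inverse square root singularities (4). If (7) is nonnegative, the Phragmén–Lindelöf minimum principle gives $\operatorname{Re}D>0$ for $\operatorname{Re}\lambda>0$, and the block is stable. This test is in the spirit of the Penrose criterion [16].

We repeatedly use the integral

$$\int_0^d\sqrt{\frac{v}{d-v}}\,\frac{dv}{v+Y}=\pi\Big(1-\sqrt{\frac Y{Y+d}}\Big),\qquad Y>0, \tag{8}$$

whose principal value is $\pi$ for $-d<Y<0$. We also use the bound $K(k)\le\pi/2-\frac12\ln(1-k^2)$ on the complete elliptic integral [17].

## III. Stationary rotating solutions

### A. Breakup of splay states: $\omega=\omega_0\cos lx$

Define $u_c\in(0,1)$ and $\omega_c$ by

$$\tan\beta=\frac2\pi\Big[\frac{u_c}{1-u_c^2}+\operatorname{artanh}u_c\Big],\qquad \omega_c=\frac{\pi u_c^2(1-u_c^2)}{\cos\beta}. \tag{9}$$

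For small $\beta$, $\omega_c\sim\pi^3\beta^2/16$. At $\beta=0.05$ this gives $0.0048$, the value found in [4].

**Result 1.** *Let $l=3$ or $l\ge5$, and $0<\beta\le0.05$. For every $\omega_0>0$ with $\omega_0\ne\omega_c$, Eq. (2) has exactly one solution with $W=Re^{ix}$, $R>0$. This solution is spectrally stable. It is fully coherent for $\omega_0<\omega_c$. For all $\omega_0>\omega_c$ it has exactly $l$ coherent clusters, centered on the minima of $\omega$.*

We measure $\mu$ and $\lambda$ in units of $R$, and write $\langle\cdot\rangle$ for the mean over the ring. The variable $s=\Delta/R$ fills an interval $[s_-,s_+]$ of length $L=2\omega_0/R$, with density

$$g(s)=\frac1{\pi\sqrt{(s_+-s)(s-s_-)}} .$$

We have $z=\zeta e^{ix}$ with $\zeta=s-\mu$ and $\mu^2=s^2-1$. Equation (2) becomes

$$L\langle\zeta\rangle=(2\omega_0/\pi)e^{-i\beta}. \tag{10}$$

Because $l$ does not divide 4, the modes $V\propto e^{ix}$ and $V\propto e^{-ix}$ decouple in Eq. (3). The first has $\phi^2=1/2$ and $m=1$, so $T(0)=0$. Using

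$$\frac{s-s'}{\mu+\bar\mu'}=\frac{\bar\zeta'-\zeta}{\bar\zeta'+\zeta},$$

we find from Eq. (5), up to a positive constant,

$$w(\zeta)=\zeta\Big\langle\frac{\bar\zeta'^2}{\zeta+\bar\zeta'}\Big\rangle'. \tag{11}$$

The second mode is unstable precisely when

$$C(\sigma)\equiv\Big\langle\frac1{\mu+\sigma}\Big\rangle=2\langle\zeta\rangle \tag{12}$$

has a root $\sigma=i\lambda$ with $\operatorname{Im}\sigma>0$.

Appendix A shows that every solution of Eq. (10) has $s_-=\cos\vartheta$, where

$$0<\sin^2(\vartheta/2)\le\tan(-\arg\langle\zeta\rangle). \tag{13}$$

In particular $\vartheta<\pi/6$. For $s_+\ne1$ it also shows that (7) is positive, including at $y=0$, and that Eq. (12) has no such root. Every solution with $s_+\neq1$ is therefore stable.

It remains to count the solutions. Consider the map $(s_-,L)\mapsto(-\arg\langle\zeta\rangle,L|\langle\zeta\rangle|)$ on the rectangle $[\cos\frac\pi6,1]\times[0,L_0]$. Its first component vanishes at $s_-=1$ and exceeds $\beta$ at $s_-=\cos\frac\pi6$, by (13). Its second component vanishes at $L=0$. It is at least a constant times $\min(L,\sqrt L)$, as the contribution from $s\le2$ shows. For large $L_0$ the degree at $(\beta,2\omega_0/\pi)$ is thus $\pm1$.

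If $s_+=1$ and $L=2u^2$, then $\operatorname{Re}\langle\zeta\rangle=1-u^2$ and $\langle\nu\rangle=\frac2\pi[u+(1-u^2)\operatorname{artanh}u]$. Hence solutions with $s_+=1$ occur only at $\omega_0=\omega_c$. At any other solution,

$$S(0)=\frac{\langle\zeta+s\zeta_s\rangle}{\langle\zeta\rangle},\qquad T'(0)=-\frac{i\langle\zeta_s\rangle}{\langle\zeta\rangle}.$$

The Jacobian of $L\langle\zeta\rangle$ with respect to $(s_-,L)$ is consequently $-L|\langle\zeta\rangle|^2D(0)/2<0$. All solutions have the same index, so there is exactly one, and it depends continuously on $\omega_0\ne\omega_c$.

Finally, $s_+\to\cos\beta$ as $\omega_0\to0$, while $L\ge2\omega_0/\pi$. Hence $s_+-1$ has the sign of $\omega_0-\omega_c$, which proves Result 1.

### B. The 2-cluster chimera state

For $\omega=0$ we write $W=b\cos x$ and $\Omega=kb$, with $k=\cos\psi$ and $\delta=\sin\psi$. In units of $b$ we have $\mu^2=\sin^2x-\delta^2$, so each cluster has half-width $\psi$. Define

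$$A=\int_0^{\pi/2}(k-\mu)\,dx,\qquad N=\int_0^{\pi/2}\frac{\cos2x}{k+\mu}\,dx\equiv N_r-iN_i .$$

Equation (2) reads $be^{-i\beta}=4A$. Let $K,E$ be the complete elliptic integrals of modulus $k$, and $K',E'$ those of modulus $\delta$. Put

$$\gamma=\pi+\frac{\delta-3E+2\delta^2K}{k}-\frac{2(E'-k^2K')}{\delta}. \tag{14}$$

**Result 2.** *The phase parameter $\beta$ increases from $0$ to $\pi/2$ as $\psi$ does. The function $\gamma$ has a single zero, at $\beta=\beta_c$. The 2-cluster state is spectrally stable for $\beta\le\beta_c$ and has a positive real eigenvalue for $\beta>\beta_c$.*

Tabulated elliptic integrals place the zero between $\psi=22^\circ$ and $23^\circ$, giving $\beta_c\approx0.174$.

The matrix $M$ splits into an even block ($\phi=\cos x$) and an odd block ($\phi=\sin x$). In this subsection $x$ integrals run over $(0,\pi/2)$, and $dm=\phi^2dx/[A(k+\mu)]$.

#### 1. Even perturbations

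Here $m=1$ and $|A|w=e^{i\beta}(k-\mu)$. On the cluster $k-\mu=e^{-i\varphi}\cos x$ with $0\le\varphi\le\psi$. It follows that $0<\beta<\psi$ and $\cos(\beta-\varphi)\ge k$.

We integrate over $q=\mu^2$ in Eq. (7). For $0<y<k$,

$$\begin{aligned}|A|\operatorname{Re}D_e(iy)={}&\frac{\pi y(k-y)\cos\beta}{\sqrt{(\delta^2+y^2)(k^2-y^2)}}+\int_0^{\delta^2}\sqrt{\frac v{\delta^2-v}}\,\frac{\cos(\beta-\varphi)}{v+y^2}\,dv\\&+\sin\beta\;\mathrm{PV}\!\int_0^{k^2}\frac{k-\sqrt q}{\sqrt{\delta^2+q}}\sqrt{\frac q{k^2-q}}\,\frac{dq}{y^2-q}.\end{aligned}$$

The first factor in the last integrand decreases with $q$, so freezing it at $q=y^2$ lowers the integral. With $y=k\sin\eta$, Eq. (8) gives

$$|A|\operatorname{Re}D_e\ge\frac{\pi k}{\sqrt{\delta^2+y^2}}\Big[\sqrt{\delta^2+y^2}-y+\frac{1-\sin\eta}{\cos\eta}\sin(\eta-\beta)\Big].$$

The bracket is positive for $\eta\ge\beta$. For $0\le\eta<\beta$ it is at least $\sin(\psi-\eta)-\sin(\beta-\eta)>0$. For $y\ge k$ the first term of $\operatorname{Re}D_e$ is absent and both integrals are positive. The even block is therefore stable for every $\beta$.

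Differentiating $A$ gives $d\beta/dk=-D_e(0)/2<0$. Since $A\to\pi/2-1$ as $k\to1$ and $A\to-i$ as $k\to0$, the first claim of Result 2 follows.

#### 2. Odd perturbations

Integrating $N$ by parts gives

$$A=k\int\frac{\sin^2x\,dx}{\mu(k+\mu)}, \tag{15}$$

which says that $S(0)=0$. Also $1-m=N/A$. Equation (5) becomes $|A|w=\chi\sin^2x/\mu$, where

$$\chi=\chi_0+\frac{\chi_1\mu}{k+\mu},\qquad \chi_0=\frac{\bar N}{|A|},\qquad \chi_1=\frac{\bar A-\bar N}{|A|}.$$

We insert Eq. (15) and $\int\sin^2x\,dx/(\mu^2+i0)=\pi e^{-i\psi}/2k$ into Eq. (7). With $P=\int\mu\,dx$, the result is

$$k|A|^2D_o(0)=2\operatorname{Im}\big[N(\bar P+i\pi\delta/2)\big]. \tag{16}$$

Equation (15) also shows that $H\equiv\int dx/(k+\mu)$ equals $\int\sin^2x\,dx/\mu$. Thus

$$P=E-\delta^2K+i(E'-k^2K'),\qquad H=E-i(K'-E'),$$

with $A=\pi k/2-P$ and $N=2A-H$. Legendre's relation $EK'+E'K-KK'=\pi/2$ gives $\operatorname{Im}(H\bar P)=-\pi\delta^2/2$, and Eq. (16) reduces to

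$$D_o(0)=\pi\delta\gamma/|A|^2. \tag{17}$$

Next we show that $\gamma$ decreases. Differentiation gives

$$\frac{d\gamma}{d\delta}=\frac{1+\delta(K-2E)}{k^3}-\frac{2(K'-E')}{\delta^2}.$$

We use $K\le\pi/2-\ln\delta$ and the elementary bounds $E\ge\pi(1+\delta)/4$ and $K'-E'\ge\pi\delta^2/4$. The derivative is then negative provided

$$-\delta\ln\delta+\tfrac\pi2(k^2-k^3)<\tfrac\pi2-1=0.5707\ldots$$

The left side is below $0.368+0.202$ for $\delta\le0.6$, and below $0.307+0.233$ for $\delta\ge0.6$. Now $\gamma\to\pi-3$ as $\psi\to0$, while $\gamma=\pi+1-\sqrt2(5E-2K)<0$ at $\psi=\pi/4$. Hence $\gamma$ has a single zero, and it lies in $\psi<\pi/4$.

If $\gamma<0$, then $\mathcal E_o<0$ for small $\lambda>0$. Since $\mathcal E_o\to1$ at infinity, there is a positive eigenvalue.

Suppose that $\gamma\ge0$. Then $\psi<\pi/4$, so $N_i=\int_0^\psi\nu\cos2x\sec^2x\,dx>0$. The factor $\bar P+i\pi\delta/2$ lies in the open first quadrant, so Eq. (16) forces $N_r>0$. Thus $\chi_0$ lies in the open first quadrant. Moreover $0\le\arg\chi_1\le\psi$, because $A-N=\int\sin^2x\,dx/(k+\mu)$.

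For $\mu=i\nu$ the argument of $\mu/(k+\mu)$ is $\pi/2-\arctan(\nu/k)$. As a function of real $q=\mu^2$, $\chi$ therefore satisfies $\operatorname{Im}\chi>0$ everywhere, and $\operatorname{Re}\chi>0$ outside $I=[-\delta^2,k^2]$. Equation (7) reads

$$|A|\operatorname{Re}D_o(iy)=-\operatorname{Im}\int_I\frac{r\chi\,dq}{q-y^2+i0},\qquad r=\sqrt{\frac{\delta^2+q}{k^2-q}} .$$

This is positive for $y>k$. For $0<y<k$ we subtract its value at $y=0$ and close the contour in the upper half plane. There $r\chi$ is analytic and bounded at infinity, and $r=i|r|$ on $\mathbb R\setminus I$. Hence

$$|A|\big[\operatorname{Re}D_o(iy)-D_o(0)\big]=y^2\int_{\mathbb R\setminus I}\frac{|r|\operatorname{Re}\chi}{q(q-y^2)}\,dq>0 .$$

The odd block is stable, which proves Result 2.

### C. Pinning by a weak inhomogeneity

Let $\omega=\varepsilon f(x)$ with $\varepsilon>0$. In terms of the function $\mu(x)$ of Section III B, define

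$$\begin{aligned}U_1(\xi)&=-\int_{-\pi}^{\pi}f(x)\operatorname{Re}\big[\bar N\ln(k+\mu(x-\xi))\big]dx,\\ U_2(\xi)&=-\frac1{2b}\int_{-\pi}^{\pi}f(x)^2\operatorname{Re}\frac{\bar N}{\mu(x-\xi)}\,dx.\end{aligned} \tag{18}$$

If $f(x+\pi)=-f(x)$, then $U_1$ vanishes and we set $p=2$. Otherwise we set $p=1$.

**Result 3.** *Let $0<\beta<\beta_c$, and let $f$ be periodic and real analytic. Solutions of Eq. (2) can approach $W=b\cos(x-\xi_0)$, $\Omega=kb$ as $\varepsilon\to0$ only if $U_p'(\xi_0)=0$. From each nondegenerate critical point $\xi_0$ issues a branch of pinned 2-cluster states, locally unique up to a constant phase. For small $\varepsilon$ these are spectrally stable if $U_p''(\xi_0)>0$ and unstable if $U_p''(\xi_0)<0$. Besides the phase mode $\lambda=0$, the continued determinant has exactly one zero near the origin,*

$$\lambda_*=-\frac{\varepsilon^pU_p''(\xi_0)}{2\pi\delta\gamma}+o(\varepsilon^p). \tag{19}$$

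We return to the original units. After a phase rotation, any nearby field can be written as

$$W=a\cos(x-\xi)+ic\sin(x-\xi),$$

with $a,c,\xi$ real. Let $F_c$ and $F_s$ be the components of $\mathcal F$ along $\cos(x-\xi)$ and $\sin(x-\xi)$. They are analytic by Section II A. When $p=2$, the shift $x\to x+\pi$ shows that they are even in $\varepsilon$.

At the unperturbed state,

$$\det\frac{\partial F_c}{\partial(a,-\Omega)}=\frac{D_e(0)}2,\qquad \partial_cF_s=\frac{iN}A,\qquad \partial_cF_c=\partial_aF_s=\partial_\Omega F_s=0 .$$

The implicit function theorem therefore solves $F_c=0$ and $\operatorname{Im}(A\bar NF_s)=0$ for $(a,\Omega,c)$. One real equation remains, $\Phi(\xi,\varepsilon)\equiv\operatorname{Re}(A\bar NF_s)=0$.

The leading changes in $a,\Omega,c$ do not contribute to $\Phi$. For the direct contribution of $f$ we use the following identities at $c=\varepsilon=0$:

$$-b^2\cos(x-\xi)\sin(x-\xi)\,\partial_\Delta h=\partial_x\ln(\Delta+\mu),\qquad \partial_\Delta\ln(\Delta+\mu)=\frac1\mu .$$

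Since $Ae^{i\beta}=b/4$, Taylor expansion on the deformed contour gives

$$\Phi=\tfrac14\varepsilon^pU_p'(\xi)+O(\varepsilon^{2p}), \tag{20}$$

with an analytic remainder. Dividing by $\varepsilon^p$ proves the statements on location, existence and uniqueness.

To find $\lambda_*$, note that $M(0)$ is the derivative of $\mathcal F$ with respect to $W$. Also $W-z^2\bar W=2\mu z$, so

$$M(\lambda)(iW)=i\lambda e^{i\beta}G*\frac z{\lambda-i\mu}=-\lambda\,\partial_\Omega\mathcal F+O(\lambda^2).$$

Write $\det M=\lambda\mathcal D(\lambda)$. We apply $M$ to the basis $(\partial_aW,iW,\partial_\xi W,\partial_cW)$, whose determinant is $a^2-c^2$, and obtain

$$(a^2-c^2)\mathcal D(0)=\det\frac{\partial(F_c,F_s)}{\partial(a,-\Omega,\xi,c)}=\frac{D_e(0)+o(1)}{2|A|^2}\,\partial_\xi\Phi .$$

The last step is the Schur complement formula for the elimination above. At $\varepsilon=0$, $\mathcal D$ has a simple zero at the origin with slope $D_e(0)D_o(0)/4b^2$. Equations (17) and (20) now give Eq. (19).

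By Section III B, the unperturbed determinant has no other zero in $\operatorname{Re}\lambda\ge0$ away from the singular points $\pm ikb$. Section II A shows that this remains true for small $\varepsilon$ outside any fixed neighborhoods of those two points. Appendix B excludes zeros near them and completes the proof.

#### 1. Bump inhomogeneity

The profile $f=e^{-\kappa|x|}$ has corners at $0$ and $\pi$. Equations (19) and (20) require analyticity only at the cluster boundaries, so they still hold near $\xi_0=\pi/2$. This is a critical point by symmetry. With $Q=-\operatorname{Re}[\bar N\ln(k+\mu)]$,

$$U_1''(\pi/2)=-4\kappa e^{-\kappa\pi/2}\int_0^{\pi/2}\sinh(\kappa x)\,Q'(x)\,dx .$$

On the cluster $Q'=(N_r-kN_i/\nu)\tan x$, and outside it $Q'<0$. So $Q'$ changes sign at most once, from positive to negative. Its integral, $-N_r\ln2k-N_i\psi$, is negative. Since $\sinh\kappa x$ increases, $U_1''(\pi/2)>0$.

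Thus for every $\kappa>0$ and $\beta<\beta_c$, a weak bump admits a pinned state with clusters at $\pm\pi/2$ and $\lambda_*<0$. These are the positions seen in [4]. Appendix B does not cover corners, so for this profile we have not excluded eigenvalues that approach $\pm ikb$ as $\varepsilon\to0$.

#### 2. Periodic inhomogeneity

For $f=\cos lx$ with $l$ odd,

$$U_2=\text{const}-\frac{\operatorname{Re}(\bar NI_l)}b\cos2l\xi,\qquad I_l=\int_0^{\pi/2}\frac{\cos2lx}{\mu}\,dx .$$

Here $I_0=K-iK'$ and $I_1=I_0-2H$. Integrating $(\mu\sin2lx)'$ gives

$$(2l+1)I_{l+1}=4l\cos2\psi\,I_l-(2l-1)I_{l-1}.$$

At $\beta=0.05$ the standard series [17] give $\delta\approx0.1965$, $N\approx0.167-0.030i$, $\operatorname{Re}(\bar NI_1)\approx0.20$ and $\operatorname{Re}(\bar NI_3)\approx-0.027$.

For $l=1$ the stable clusters therefore lie at the extrema of $\omega$, and $W\propto\cos x$. For $l=3$ they lie at the *zeros* of $\omega$, in three equivalent positions, one of which has $W\propto\sin x$. Both conclusions agree with the finite-amplitude observations in [4]. The second shows that attraction to low frequencies [5] does not carry over to these states. As $\beta\to0$, $\operatorname{Re}(\bar NI_l)\to+\infty$, so at small enough $\beta$ the $l=3$ clusters are pinned at the extrema instead.

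## IV. Conclusion

The factorization (6) turns the stability of the rotating states into a question about the sign of one real integral. With it we have shown that the nonresonant chimera splay states remain spectrally stable at arbitrarily large amplitude, and have located the stability boundary of the 2-cluster state exactly. Below that boundary, the potentials (18) select the pinned states. The same function $\gamma$ controls both the boundary and the pinning rate, so the response to a weak inhomogeneity diverges as $\beta\to\beta_c$.

These statements concern spectral stability of the effective equation. We have not treated nonlinear stability, finite populations or the traveling states of [4]. For splay states, the bump and the resonant wavenumbers $l=1,2,4$ also remain open.

## Appendix A: Estimates for the splay states

Let $F(s)$ be analytic in the upper half plane and $O(1/s)$ at infinity. The density $g$ continues to $-i|g|$ for $s<s_-$ and to $i|g|$ for $s>s_+$. Cauchy's theorem gives

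$$\operatorname{Re}\langle F\rangle=-\int_{-\infty}^{s_-}|g|\operatorname{Im}F\,ds+\int_{s_+}^\infty|g|\operatorname{Im}F\,ds. \tag{A1}$$

### 1. Derivation of (13)

Take $F=\zeta$, for which $\operatorname{Im}F=-\nu$. Since $0<\beta<\pi/2$, Eq. (10) requires $-1<s_-<1$. Put $s_-=\cos\vartheta$ and $u=\sin(\vartheta/2)$.

If $s_+\ge1$, then

$$\langle\nu\rangle\ge\frac{(1-s_-)\sqrt{1+s_-}}{2\sqrt L},\qquad \operatorname{Re}\langle\zeta\rangle=\int_{-1}^{s_-}|g|\nu\,ds\le\frac{1+s_-}{\sqrt{2L}} .$$

If $s_+<1$, concavity of $\nu(s)$ gives $\langle\nu\rangle\ge\frac12\sin\vartheta$, while $\operatorname{Re}\langle\zeta\rangle\le\frac12(1+s_-)$. In both cases the ratio is at least $u^2$, which is (13). For $\beta\le0.05$ it follows that $s_->0.899$ and $\nu<1/2$.

### 2. Positivity of (7)

The weight (11) is an average of $\zeta\eta^2/(\zeta+\eta)$, where either $0<\eta\le1$ or $\eta=e^{i\varphi'}$ with $0\le\varphi'\le\vartheta$. For $0<\zeta\le1$ this expression has argument in $[0,3\vartheta/2]$. Its derivative $\eta^3/(\zeta+\eta)^2$ has argument in $[0,2\vartheta]$. For $\zeta=e^{-i\varphi}$, the $\varphi$ derivative of its real part is $\operatorname{Im}[\zeta\eta^3/(\zeta+\eta)^2]\ge0$.

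Hence $\operatorname{Re}w$ is positive and nonincreasing in $s$, and $\operatorname{Im}w$ is nonnegative and nonincreasing for $s\ge1$.

Put $t=\sqrt{1+y^2}$. For $t>s_+$ the expression (7) is then positive, which also settles the case $s_+<1$. For $1<t<s_+$, monotonicity lets us freeze $w$ at its value $w_t$ at $s=t$. Up to a positive constant,

$$\operatorname{Re}D(iy)\ge X\operatorname{Re}w_t-Y\operatorname{Im}w_t, \tag{A2}$$

where

$$X=\frac{\pi yg(t)}t+\Big\langle\frac{2\nu}{t^2-s^2}\Big\rangle,\qquad Y=\operatorname{Re}\Big\langle\frac{2\mu}{s^2-t^2+i0}\Big\rangle .$$

Let $\varrho^2=(t-1)/(t-s_-)$. The first term of $X$ is at least $\sqrt2\varrho/(t\sqrt L)$. The second is at least $\sqrt2(1-\varrho)/(t\sqrt L)$, by Eq. (8) and the bound $\sqrt{1+s}/(t+s)\ge1/(\sqrt2t)$. Thus $X\ge\sqrt2/(t\sqrt L)$.

Equation (A1), including the pole at $s=-t$, gives

$$Y=\frac{\pi y|g(-t)|}t+\int_{-1}^{s_-}\frac{2\nu|g|}{t^2-s^2}\,ds .$$

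The first term is at most $X$, because $|g(-t)|\le g(t)$. Since $t^2-s^2\ge t^2\nu^2$, the second is at most

$$\frac2{\pi t^2\sqrt L}\int_{-1}^{s_-}\frac{ds}{\nu\sqrt{s_--s}}=\frac{2\sqrt2\,K(\cos\frac\vartheta2)}{\pi t^2\sqrt L}.$$

Therefore $Y\le B(u)X$ with $B(u)=2-\frac2\pi\ln u$. It suffices to prove that $B(u)\tan\arg w_t<1$.

For $u<1/20$ we have $\tan\arg w_t\le\tan(3\vartheta/2)\le3.1u$. The claim follows because $uB(u)$ increases and $B(1/20)<4$.

For $u\ge1/20$ we use two consequences of Eq. (11), valid for $0<\zeta\le1$:

$$\frac{\operatorname{Im}w}\zeta\le\langle\nu\rangle,\qquad \frac{\operatorname{Re}w}\zeta\ge\operatorname{Re}\Big\langle\frac{\zeta'^2}{1+\zeta'}\Big\rangle'=\int_{-1}^{s_-}|g|\nu\Big[1-\frac1{2(1+s)}\Big]ds .$$

The first follows from $\operatorname{Im}[\eta^2/(\zeta+\eta)]\le\operatorname{Im}\eta$. The second holds because $\operatorname{Re}[\eta^2/(\zeta+\eta)]$ decreases with $\zeta$, and the equality is Eq. (A1).

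On $(-1,s_-)$ the weight $|g|\nu$ is $\sqrt{1+s}$ times an increasing function. By Chebyshev's integral inequality, the mean of $1/(1+s)$ with this weight is at most $3/(1+s_-)$. Hence

$$\tan\arg w_t\le\frac{\tan\beta}{1-3/[2(1+s_-)]}<0.24 .$$

Since $B(u)<4$, the right side of (A2) is positive. The bounds persist as $y\to0$, so $D(0)>0$.

### 3. Absence of roots of (12)

We show that the boundary values of $C$ avoid the vertical segment from $2\langle\zeta\rangle$ to $2\operatorname{Re}\langle\zeta\rangle$.

For $|\sigma|\le1/2$ we have $-\operatorname{Im}C\ge\langle\nu/(\sigma^2+\nu^2)\rangle>2\langle\nu\rangle$.

For $\sigma>1/2$ we have $\operatorname{Re}(\mu+\sigma)^{-1}<2\operatorname{Re}\zeta$ pointwise. For real $\mu$ this follows from $s\le1+\mu$. For $\mu=i\nu$ it follows from $\sigma/(\sigma^2+\nu^2)<2/(1+4\nu^2)\le2s$.

For $\sigma=-y<-1/2$ with $t>s_+$ we have $\operatorname{Re}C<0$. If instead $t<s_+$, we write

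$$\frac1{\mu-y}=\frac y{t(s-t)}+\frac1{t(t\mu+ys)} .$$

The first term has zero principal value against $g$. Since $ty>1/2$, the real part of the second is less than $2\operatorname{Re}\zeta$.

Finally, $C\to0$ at infinity, and $|C|\to\infty$ at the singular point $\sigma=-\sqrt{s_+^2-1}$ when that point is present. The segment thus misses the boundary of the open set $C(\{\operatorname{Im}\sigma>0\})$. Its real endpoint lies outside that set, because $\operatorname{Im}C<0$. So the whole segment lies outside it, including $2\langle\zeta\rangle$.

## Appendix B: The ends of the continuous spectrum

By conjugation it suffices to let $(\lambda,\varepsilon)\to(ikb,0)$ with $\operatorname{Re}\lambda>0$. The perturbed $\mu$ has two nondegenerate maxima $\mu_j$, at points $x_j\to\xi_0\pm\pi/2$. Put

$$z_j=z(x_j),\qquad \phi_j=\big(\cos(x_j-\xi),\sin(x_j-\xi)\big),\qquad \tau=\sin(x_2-x_1).$$

Both $z_j$ and $\tau$ tend to zero.

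In the coordinates $(V,\bar V)$ only the $V$ rows of $M$ are singular. Equation (4) gives

$$M=M_r+\frac i2e^{i\beta}\sum_{j=1}^2\rho_j\,(\phi_j,0)^{T}(\phi_j,z_j^2\phi_j),$$

where $M_r$ is continuous. The limit of $M_r$ is block diagonal, and its even block has determinant $ikD_e(ik)/2$. The $\bar V\bar V$ entry of each block is $1-\bar m/2$. This equals $1/2$ in the even block and $(\bar A+\bar N)/2\bar A\ne0$ in the odd block.

Expanding in the two rank-one terms,

$$\det M=d_0+d_1\rho_1+d_2\rho_2+d_{12}\rho_1\rho_2 .$$

Here $d_0$ is bounded, and $d_1,d_2$ have the common limit

$$d=-\frac{ke^{i\beta}D_e(ik)(\bar A+\bar N)}{8\bar A}\ne0 .$$

The $2\times2$ minors give

$$\frac{d_{12}}d=\tau^2\Big[\frac{e^{i\beta}}{2kD_e(ik)}+o(1)\Big]+O\big(|\tau||z_1^2-z_2^2|\big).$$

Near these points $z$ is a smooth function of $(W,\mu)$ that is odd in $W$, and $W(x_1)+W(x_2)=O(\tau)$. Hence $z_1^2-z_2^2=o(|\tau|+|\mu_1-\mu_2|)$. Equation (4) also gives $\mu_1-\mu_2=O(|\rho_1|^{-2}+|\rho_2|^{-2})$. Therefore

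$$\frac{e^{-i\beta}\det M}{d\rho_1\rho_2}=\sum_{j=1}^2\frac{e^{-i\beta}+o(1)}{\rho_j}+\tau^2\Big[\frac1{2kD_e(ik)}+o(1)\Big].$$

The argument of $e^{-i\beta}/\rho_j$ lies in $(-\beta,\pi/2-\beta)$, and $\operatorname{Re}D_e(ik)>0$. The right side thus has positive real part. So $\det M\ne0$ in a fixed half-disk around $ikb$ for all small $\varepsilon$.

## References

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] J. Xie, E. Knobloch, and H.-C. Kao, Phys. Rev. E **90**, 022919 (2014).

[4] J. Xie, H.-C. Kao, and E. Knobloch, arXiv:1501.00465 (2015).

[5] P. Mircheski and H. Nakao, arXiv:2502.02881 (2025).

[6] P. Mircheski and H. Nakao, arXiv:2611.37137 (2026).

[7] M. I. Bolotov, V. O. Munyaev, G. V. Osipov, and L. A. Smirnov, arXiv:2612.01637 (2026).

[8] M. Wolfrum, O. E. Omel'chenko, S. Yanchuk, and Y. L. Maistrenko, Chaos **21**, 013112 (2011).

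[9] O. E. Omel'chenko, Nonlinearity **26**, 2469 (2013); **31**, R121 (2018).

[10] R. Mirollo and S. H. Strogatz, J. Nonlinear Sci. **17**, 309 (2007).

[11] H. Dietert, B. Fernandez, and D. Gérard-Varet, arXiv:1606.04470 (2016).

[12] O. E. Omel'chenko and M. Wolfrum, Physica D **263**, 74 (2013).

[13] A. Pikovsky, arXiv:2604.10711 (2026).

[14] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[15] C. R. Laing, Physica D **238**, 1569 (2009).

[16] O. Penrose, Phys. Fluids **3**, 258 (1960).

[17] NIST Digital Library of Mathematical Functions, Chapter 19.
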